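# A short proof that interval graphs are reconstructible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinrich, Kiyomi, Otachi and Schweitzer proved that every interval graph on at least three vertices is determined by its vertex-deleted subgraphs. We give a short, elementary proof. The maximal closed neighbourhoods of the graph single out two *tails*, and the graph is determined by the two marked subgraphs obtained by deleting one tail and marking the other.

## 1. Introduction

The *cards* of a finite simple graph $G$ are the graphs $G-u$, taken up to isomorphism. Their multiset is the *deck*. The graph $G$ is *reconstructible* if every graph with the same deck is isomorphic to $G$.

**Theorem** (Heinrich, Kiyomi, Otachi and Schweitzer [4]). *Every interval graph on at least three vertices is reconstructible.*

**Previous work.** Von Rimscha [6] showed that the deck determines whether a graph is an interval graph, and that unit interval graphs are reconstructible. Binyamin and Kniffen [1] recently showed that, among unit interval graphs, the order, the size and the cards of the ends of the components suffice.

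The only proof of the full theorem that I know of is the one in [4]. It is organised around the vertices of maximum degree. It develops a theory of bulks, flanks, outsiders and degree-annotated subgraphs in more than thirty lemmas, and it distinguishes about twenty cases and subcases.

**What is new.** We prove the same theorem with seven lemmas, one corollary and four short cases, using no result of [4]. There are three simplifications.

1. We use *inclusion-maximal* neighbourhoods in place of neighbourhoods of maximum size. They define the two ends of the graph uniformly, and they change predictably under the deletions we need (Lemma 1).
2. We glue along the whole overlap of two subgraphs, so no degree annotations are needed (Corollary 3).
3. We show that two end vertices with isomorphic cards lie in the same orbit of the automorphism group (Lemma 6). Together with a shifting argument (Lemma 5), this settles the cases where left and right could be confused.

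**Credit.** The use of nested neighbourhoods across a clique separator, and the device of deleting from the smaller end, appear in [4]. Our tails are related to the outsiders defined there. Lemma 6 is an analogue of a theorem of Harary and Palmer on the leaves of a tree [3]. A periodic situation like that of Lemma 5 occurs for unit interval graphs in [1], where it is solved with word equations. The description of an interval order by predecessor and successor counts, used in Lemma 5, is folklore.

## 2. Preliminaries

We write $N[S]$ for the closed neighbourhood of a set $S$, and $N(S)=N[S]\setminus S$. The notation $(G,S)\cong(H,S')$ means that some isomorphism $G\to H$ maps $S$ onto $S'$, and similarly for several marked sets or vertices.

A vertex $u$ is *universal* if $N[u]=V(G)$, and *simplicial* if $N[u]$ is a clique. Two vertices are *twins* if they are equal or if transposing them is an automorphism. This is an equivalence relation.

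We cite three classical facts about graphs on $n\ge3$ vertices. See also the survey [2].

* **(F1)** Graphs with the same deck contain equally many induced copies of each graph on fewer than $n$ vertices [5]. In particular, they have the same number of edges, and hence the same degree sequence.
* **(F2)** Disconnected graphs are reconstructible [5]. By complementation, so are graphs with a universal vertex.
* **(F3)** A graph with the same deck as an interval graph is an interval graph [6].

We also use a standard observation.

* **(D)** If $G$ and $H$ have the same degree sequence and $G-u\cong H-u'$, then $u$ and $u'$ have the same degree and the same multiset of neighbour degrees.

Indeed, $\deg u$ is the number of edges lost. Also, deleting $u$ reduces the number of other vertices of degree at least $j$ by exactly the number of neighbours of $u$ of degree $j$.

A *model* of an interval graph is a representation by closed intervals with distinct endpoints. We identify vertices with their intervals, and induced subgraphs inherit the model. Write $y\prec z$ if $y$ lies entirely to the left of $z$. *Minimal* and *maximal* vertices refer to this partial order.

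A set is *initial* if it consists of the $j$ intervals with smallest right endpoints, for some $j$. It is *final* if it consists of the $j$ intervals with largest left endpoints. Taking $j=1$ defines the *first* and the *last* vertex. An *end vertex* is a vertex that is first in some model, or equivalently last in some model.

The following facts and their mirror images are immediate.

* **(M1)** If $v$ is first, then $N[v]$ is the set of minimal vertices, and it is a clique.
* **(M2)** If $S$ is initial, then all vertices of $N(S)$ are minimal in $G-S$.
* **(M3)** Every set $\{y:y\prec x\}$ is initial.

Call an interval graph *long* if it is connected and has no universal vertex. By (F2) and (F3), it suffices to show that two long graphs with the same deck are isomorphic.

## 3. Balls and tails

A *ball* is an inclusion-maximal set of the form $N[x]$, and such an $x$ is a *centre* of the ball. Every closed neighbourhood lies in a ball.

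Let $G$ be long, so that it has $m\ge2$ balls. Fix a model and choose one centre for each ball. No chosen interval contains another, so we can number the centres $x_1,\dots,x_m$ with both left and right endpoints increasing. Put $B_i=N[x_i]$.

Let $L$ be the set of vertices whose only ball is $B_1$, and $R$ the set of vertices whose only ball is $B_m$. These are the *tails* of $G$. A vertex is *private* if it is simplicial and lies in only one ball.

**Lemma 1.** *Let $G$ be long.*

(a) *$L$ is a nonempty initial set, $R$ is a nonempty final set, and $N[L]\cap N[R]=\emptyset$. In particular, the first and last vertices are private.*

(b) *The unordered pair $\{L,R\}$ does not depend on the model. Hence isomorphisms map tails to tails.*

(c) *Let $u$ be private. If $\{u\}$ is not a tail, then $G-u$ is long, has the $m$ balls $B_i-u$, and has tails $L-u$ and $R-u$. If $\{u\}$ is a tail, then $G-u$ has the $m-1$ balls $B_i$ that avoid $u$. If moreover $m\ge3$, then $G-u$ is long and the other tail of $G$ is a tail of $G-u$.*

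*Proof.* By the order of the centres,

$$\text{the balls containing a given vertex are consecutive.}\tag{1}$$

(a) We have $L=B_1\setminus B_2=\{y:y\prec x_2\}$, which is nonempty and initial. The same argument applies to $R$. If $z\in N[L]\cap N[R]$, then a ball containing $N[z]$ meets both tails, which is impossible.

For (b) and (c) we first prove that

$$B_i\cap B_{i+1}\not\subseteq B_{i-1}\quad\text{and}\quad B_i\cap B_{i-1}\not\subseteq B_{i+1}\qquad(1<i<m).\tag{2}$$

Consecutive centres are adjacent. Indeed, for $i<m$ the vertices of $B_{i+1}\setminus B_i$ lie to the right of $x_i$. By connectivity there is therefore an edge $yz$ with $x_i\prec y$ and $z\in B_i$. A ball $B_j\supseteq N[z]$ contains $y$, so $j>i$. It also contains $x_i$, so $x_i\in B_{i+1}$ by (1).

If $x_{i+1}\notin B_{i-1}$, then $x_{i+1}$ witnesses the first statement of (2). Otherwise the intervals $x_{i-1}$ and $x_{i+1}$ together cover $x_i$. Then $B_i\subseteq B_{i-1}\cup B_{i+1}$, and any vertex of $B_i\setminus B_{i-1}$ is a witness. The second statement is symmetric.

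(b) For fixed $i$, consider the intersection graph of the sets $B_j\setminus B_i$ with $j\ne i$. If $1<i<m$, it is disconnected by (1). If $i\in\{1,m\}$, consecutive sets meet by (1) and (2), so it is connected. This identifies $\{B_1,B_m\}$ without reference to a model.

(c) Since $u$ is simplicial, $G-u$ is connected. Some neighbour $z$ of $u$ has a neighbour outside $N[u]$, so $N[u]\subsetneq N[z]$ and $u$ is not a centre. Hence the balls of $G-u$ are the maximal sets among the $B_j-u$, in the same order.

Only the ball $B_i$ containing $u$ changes. By (1), it drops out exactly when $B_i-u$ lies in $B_{i-1}$ or $B_{i+1}$. For $1<i<m$ this is excluded by (2), whose witnesses lie in two balls and so differ from $u$. For $i\in\{1,m\}$ it happens exactly when $\{u\}$ is a tail. All assertions follow. ∎

The *halves* of a long graph $G$ are the marked graphs $(G-L,R)$ and $(G-R,L)$. By Lemma 1(b), the unordered pair of halves is an isomorphism invariant. We show next that it determines $G$.

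## 4. Gluing

**Lemma 2.** *In a model of an interval graph $Z$, let $X$ be a set of minimal vertices and $Y$ a set of maximal vertices, with $X\cap Y=\emptyset$. Let $Z',X',Y'$ satisfy the same conditions. Suppose that $\alpha,\beta\colon Z\to Z'$ are isomorphisms with $\alpha(X)=X'$ and $\beta(Y)=Y'$. Then some isomorphism $Z\to Z'$ agrees with $\alpha$ on $X$ and with $\beta$ on $Y$.*

*Proof.* The universal vertices of $Z$ and $Z'$ can be matched arbitrarily. Since $X\cap Y=X'\cap Y'=\emptyset$, we can match them in agreement with $\alpha$ on $X$ and $\beta$ on $Y$. After deleting them, we may assume that there are no universal vertices. We may also assume that $X$ and $Y$ are nonempty, since otherwise $\beta$ or $\alpha$ works.

If $Z$ is disconnected, then $X$ and $X'$ lie in the leftmost components, and $Y$ and $Y'$ lie in the rightmost ones. Use $\alpha$ on the leftmost component and $\beta$ on the rightmost. Match the remaining components by isomorphism type.

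Otherwise $Z$ and $Z'$ are long, with tails $L,R$ and $L',R'$. By (M1), $X\subseteq N[L]$ and $Y\subseteq N[R]$, and likewise in $Z'$. Lemma 1(a,b) now forces both $\alpha$ and $\beta$ to map $L$ to $L'$ and $R$ to $R'$.

Put $W=V(Z)\setminus N[L]$ and $W'=V(Z')\setminus N[L']$. Use $\alpha$ on $N[L]\supseteq X$ and $\beta$ on $W\supseteq Y$. This bijection is an isomorphism provided that

$$N(\alpha(c))\cap W'=N(\beta(c))\cap W'\qquad\text{for all }c\in N[L].$$

Both sides have size $|N(c)\cap W|$. Since $L'$ is initial, $W'$ consists of the intervals that start after all intervals of $L'$ have ended. So a vertex of $N[L']$ is adjacent to exactly those members of $W'$ that start before it ends. The two sides are therefore nested, and hence equal. ∎

**Corollary 3 (Gluing).** *In a model of $G$, let $S$ be initial and $T$ final, with $N[S]\cap N[T]=\emptyset$. Let $H,S',T'$ satisfy the same conditions. If*

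$$(G-T,S)\cong(H-T',S')\quad\text{and}\quad(G-S,T)\cong(H-S',T'),$$

*then $(G,S,T)\cong(H,S',T')$.*

*Proof.* Call the two isomorphisms $\alpha$ and $\beta$. By (M2), Lemma 2 applies to their restrictions to $G-S-T$, with $X=N(S)$ and $Y=N(T)$. Extend the resulting isomorphism by $\alpha$ on $S$ and by $\beta$ on $T$. ∎

## 5. Telling left from right

A vertex $t$ of an interval graph is a *tip* if, in every model, some twin of $t$ is first or last. Call a triple $(G,v,w)$ *pinned* if:

* $G$ is long and has a model with $v$ first and $w$ last;
* $v$ is a tip of both $G$ and $G-w$;
* $w$ is a tip of both $G$ and $G-v$.

By Lemma 1(a), such vertices $v$ and $w$ are not twins.

If a tail is $\{t,s\}$ and $t$ is first, then $s$ becomes first when $t$ is deleted. So (M1) and (M2) give

$$N(t)\subseteq N[s]\quad\text{whenever $\{t,s\}$ is a two-vertex tail and $t$ is an end vertex.}\tag{3}$$

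**Lemma 4.** *Let $G$ be long, with first vertex $v$ and last vertex $w$. Suppose that both tails are singletons, or that $m\ge3$ and both tails have at most two vertices. Then $(G,v,w)$ is pinned.*

*Proof.* By (3), two end vertices in a tail of size two are twins. So an end vertex in a tail of size at most two is a tip. With Lemma 1(c), this settles the case $m\ge3$.

If $m=2$ and both tails are singletons, then $v$ is the only vertex outside $N[x_2]$, both in $G$ and in $G-w$. By (M3), it is first or last in every model of either graph. The same argument applies to $w$. ∎

**Lemma 5 (Shifting).** *Let $(G,v,w)$ and $(H,v',w')$ be pinned. Suppose that $G$ and $H$ have the same degree sequence, that $G-v\cong H-v'$, and that $G-w\cong H-w'$. Then*

$$(G-v,w)\cong(H-v',w')\quad\text{or}\quad(G-w,v)\cong(H-w',v').$$

*Proof.* Suppose that neither conclusion holds.

*Step 1: both cards are matched back to front.* Identify $G-v$ and $H-v'$ with one graph $J$. It inherits two models. The one from $G$ has $w$ last and some vertex $p$ first. The one from $H$ has $w'$ last and some vertex $q$ first. By (M1) and (M2), $N_G(v)\subseteq N_J[p]$ and $N_H(v')\subseteq N_J[q]$.

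By our supposition, $w$ and $w'$ are not twins in $J$. Both are tips, so $q$ is a twin of $w$ and $p$ is a twin of $w'$. Change the identification by the disjoint transpositions $(w\ q)$ and $(p\ w')$. We obtain

$$N_H(v')\subseteq N[w]\quad\text{and}\quad N_G(v)\subseteq N[w']\qquad\text{in }G-v=H-v'.\tag{4}$$

In the same way, a separate identification of the other two cards gives

$$N_H(w')\subseteq N[v]\quad\text{and}\quad N_G(w)\subseteq N[v']\qquad\text{in }G-w=H-w'.\tag{5}$$

*Step 2: shifting a model.* Say that a model has *type* $(G,v,w)$ if it represents $G$ with $v$ first and $w$ last. Take such a model and delete $v$. By (4), the vertices of $N_H(v')$ are maximal. We can therefore prolong them to the right without changing $\prec$, and add a new last interval $v'$ that meets exactly these vertices.

The result is a model of $H$. Since $w'$ is a tip and is not a twin of $v'$, the first vertex is a twin of $w'$. After exchanging two labels if necessary, the model has type $(H,w',v')$.

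The other three inclusions in (4) and (5) allow the same operation on the other types. We get two infinite sequences of models:

* $P_0,P_1,\dots$, alternately of types $(G,v,w)$ and $(H,w',v')$;
* $Q_0,Q_1,\dots$, alternately of types $(H,v',w')$ and $(G,w,v)$.

In each sequence, a model minus its first vertex is order-isomorphic to the next model minus its last vertex. By (D), the first vertices of $P_t$ and $Q_t$ have the same degree and the same multiset of neighbour degrees. So do their last vertices.

*Step 3: comparing the sequences.* For a vertex $y$ of a model, put

$$a(y)=|\{z:z\prec y\}|,\qquad b(y)=|\{z:y\prec z\}|.$$

In a model with $n$ vertices, $a(y)+b(y)=n-1-\deg y$. Let *row $i$* of the model be the multiset of pairs $(a(y),b(y))$ with $a(y)=i$.

We show by induction on $i$ that $P_t$ and $Q_t$ have the same row $i$ for all $t$. By (M1), row $0$ is determined by the degrees of the first vertex and its neighbours. This settles $i=0$.

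For the induction step, let $D$ be $P_t$ minus its first vertex. We can compute the pairs of $D$ in two ways.

* Starting from $P_{t+1}$, remove the pair $(n-1-d,0)$, where $d$ is the degree of the last vertex. Then replace every remaining pair $(a,b)$ by $(a,\max(b-1,0))$. So row $i$ of $P_{t+1}$ and $d$ determine row $i$ of $D$.
* Starting from $P_t$, remove the pair $(0,n-1-e)$, where $e$ is the degree of the first vertex. Then replace every remaining pair $(a,b)$ by $(\max(a-1,0),b)$. So row $i$ of $D$, row $0$ of $P_t$ and $e$ determine row $i+1$ of $P_t$.

The same computation with the same inputs applies to $Q_t$. This completes the induction.

Hence there is a bijection $V(G)\to V(H)$ that preserves the pairs $(a,b)$ of $P_0$ and $Q_0$. We may choose it so that $v\mapsto v'$ and $w\mapsto w'$. It preserves $\prec$, because

$$y\prec z\iff|\{u:b(u)\ge b(y)\}|\le a(z).$$

To verify this equivalence, note that the successor sets of the vertices are nested. If $y\prec z$, then every $u$ with $b(u)\ge b(y)$ precedes $z$. If $y\not\prec z$, then the set being counted contains $y$ as well as all predecessors of $z$.

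So $(G,v,w)\cong(H,v',w')$, contrary to our supposition. ∎

**Lemma 6 (Similarity).** *Let $v$ and $v'$ be end vertices of isomorphic interval graphs $Z$ and $Z'$. If $Z-v\cong Z'-v'$, then $(Z,v)\cong(Z',v')$.*

*Proof.* Assume that $Z=Z'$ and use induction on the number of vertices. The statement is clear for complete graphs, so let $Z$ be non-complete.

Suppose that $Z$ has a universal vertex $x$. It is not simplicial, so $x\notin\{v,v'\}$. Universal vertices are interchangeable, so $Z-x-v\cong Z-x-v'$. Apply induction to $Z-x$, and fix $x$.

Suppose that $Z$ is disconnected, and let $C$ and $C'$ be the components containing $v$ and $v'$. Comparing the components of the two cards gives $C\sqcup(C'-v')\cong C'\sqcup(C-v)$. Since $C$ is too large to be a component of $C-v$, we get $C\cong C'$, and then $C-v\cong C'-v'$. By induction $(C,v)\cong(C',v')$, and this extends to an automorphism of $Z$.

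Now let $Z$ be long, with tails $L,R$ and $v\in L$. The end vertex $v'$ also lies in a tail.

*Suppose that $v'\in L$.* We may assume $v'\ne v$. The two cards then have tails $L-v,R$ and $L-v',R$. An isomorphism between them either maps $R$ to $R$, or maps $R$ to $L-v'$ and $L-v$ to $R$. In both cases $Z-R-v\cong Z-R-v'$. In the second case this holds because both graphs are isomorphic to $Z-L$.

By induction, some automorphism $\alpha$ of $Z-R$ maps $v$ to $v'$. Take models of $Z$ in which $v$ and $v'$, respectively, are first. In both of them $R$ is final. Apply Lemma 2 to the two inherited models of $Z-R$, with $X=\{v\}$, $X'=\{v'\}$, $Y=Y'=N(R)$ and $\beta$ the identity. The resulting automorphism maps $v$ to $v'$ and fixes $N(R)$ pointwise. Extend it by the identity on $R$.

*Suppose that $v'\in R$.* The two cards have equally many balls. By Lemma 1(c), either both tails are singletons or neither is.

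* If neither is, an isomorphism $Z-v\to Z-v'$ cannot map the tail $L-v$ onto $L$. So it maps $L-v$ to $R-v'$ and $R$ to $L$.
* If both are, apply Lemmas 4 and 5 to $(Z,v,v')$ and $(Z,v',v)$.

Either way, $(Z-L,R)\cong(Z-R,L)$. Corollary 3, applied to a model and its reflection, gives an automorphism that exchanges $L$ and $R$. Replacing $v'$ by its image returns us to the case $v'\in L$. ∎

## 6. What the deck shows

From now on, $G$ and $H$ are long graphs on $n$ vertices with the same deck. Fix a bijection $u\mapsto u^*$ from $V(G)$ to $V(H)$ such that $G-u\cong H-u^*$ for all $u$.

**Lemma 7.** *A vertex $u$ is private if and only if $u^*$ is private. In that case their balls have the same size.*

*Proof.* Let $F$ be a graph with a universal vertex. Then $G$ and $H$ contain equally many induced copies of $F$. This follows from (F1) if $F$ has fewer than $n$ vertices, and otherwise both counts are zero.

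In particular, $u$ and $u^*$ lie in equally many triangles. They have equal degrees, so one is simplicial exactly when the other is. Assume that both are.

Let $c_j$ be the number of induced copies of $K_{j+2}$ minus an edge. In an interval graph, the common neighbours of two nonadjacent vertices form a clique. So a nonadjacent pair with $k$ common neighbours contributes $\binom kj$ to $c_j$. Hence $\sum_{j\ge1}(-1)^{j-1}c_j$ is the number of pairs at distance two, and this number is the same for $G$ and $H$.

Deleting a simplicial vertex does not change the distances between other vertices. Therefore $|N_2[u]|=|N_2[u^*]|$, where $N_2[u]$ is the set of vertices within distance two of $u$.

The set $N_2[u]$ is the union of the balls containing $u$, and these are the maximal sets among the $N[z]$ with $z\in N[u]$. So $u$ lies in only one ball exactly when

$$|N_2[u]|=1+\max_{z\in N[u]}\deg z,$$

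and that ball is then $N_2[u]$. The lemma now follows from (D). ∎

**Lemma 8.** *The graphs $G$ and $H$ have the same number of balls, the same number of singleton tails, and the same total size of tails. A private vertex $u$ forms a singleton tail if and only if $u^*$ does, and it lies in a tail if and only if $u^*$ does.*

*Proof.* Suppose that $G$ has $m$ balls and $H$ has fewer, so that $m\ge3$. By Lemmas 1(c) and 7, deleting any private vertex of $G$ must reduce the number of balls, while deleting one of $H$ must not. So the tails of $G$ are singletons $\{v\}\subseteq B_1$ and $\{w\}\subseteq B_m$, and these are its only private vertices. Thus $v^*$ and $w^*$ are the only private vertices of $H$. They lie in its two tails, both of which have size at least two.

An isomorphism $G-v\to H-v^*$ must map the tail $\{w\}$ to the tail that has lost $v^*$. It therefore maps $B_m$ onto the ball of $v^*$ minus $v^*$. By Lemma 7, $|B_m|=|B_1|-1$. Symmetrically $|B_1|=|B_m|-1$, a contradiction. The same argument applies with $G$ and $H$ exchanged, so both graphs have $m$ balls.

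The private vertices that form singleton tails are those whose cards have $m-1$ balls. They therefore correspond under $u\mapsto u^*$. If both tails are singletons, we are done.

Otherwise consider the remaining private vertices $u$. The total size of the tails of $G-u$ is $|L|+|R|-1$ if $u$ lies in a tail, and $|L|+|R|$ if it does not. The smaller value occurs for the first or the last vertex. The same holds in $H$, so the minimum values agree and the vertices attaining them correspond. ∎

## 7. Proof of the theorem

Fix models of $G$ and $H$. Let $G$ have tails $L,R$, first vertex $v$ and last vertex $w$. Define $L',R',v',w'$ likewise for $H$. Both graphs have $m$ balls. We may reflect either model, and we may exchange $G$ and $H$.

**Case 1: no tail is a singleton.** We may assume that $L$ is a smallest of the four tails and that $v^*\in L'$. An isomorphism $G-v\to H-v^*$ cannot map $L-v$ onto $R'$, so it maps $L-v$ to $L'-v^*$ and $R$ to $R'$. Hence

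$$(G-L,R)\cong(H-L',R').\tag{6}$$

A vertex of $R$ is simplicial in $G$ exactly when it is simplicial in $G-L$. So (6) matches the private vertices of $R$ with those of $R'$. Let $s\ge1$ be their number. By Lemma 8, $L$ and $L'$ also contain equally many private vertices.

List, with multiplicity, both halves of $G-u$ for every private $u\in L\cup R$:

| deleted vertex | halves of the card |
|---|---|
| $u\in L$ | $(G-L,\,R)$ and $(G-R-u,\,L-u)$ |
| $u\in R$ | $(G-L-u,\,R-u)$ and $(G-R,\,L)$ |

By Lemma 8, $H$ gives the same list up to isomorphism. By (6), we can cancel the entries $(G-L,R)$ and $(G-L-u,R-u)$ against their counterparts for $H$.

Among the remaining entries, those with the most vertices are the $s$ copies of $(G-R,L)$ in one list and the $s$ copies of $(H-R',L')$ in the other. So these halves are isomorphic too, and $G\cong H$ by Corollary 3.

In the remaining cases, Lemma 8 lets us assume that $L=\{v\}$, $L'=\{v'\}$ and $v^*=v'$. It also gives $|R|=|R'|$ and $w^*\in R'$.

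**Case 2: $m=2$ and $|R|\ge2$.** The centre $x=x_2$ is adjacent to every other vertex except $v$. So $x^*$ has degree $n-2$, and $N[x^*]$ is a ball of $H$. The two balls of $H$ have complements $\{v'\}$ and $R'$. Hence the vertex missed by $x^*$ is $v'$.

Deleting the universal vertices $x$ and $x^*$ from the isomorphic cards $G-v$ and $H-v'$ gives $G-x-v\cong H-x^*-v'$. By Lemma 6, $(G-x,v)\cong(H-x^*,v')$. Extending this isomorphism by $x\mapsto x^*$ shows that $G\cong H$.

**Case 3: $m\ge3$ and $|R|\ge3$.** Let $\psi\colon G-w\to H-w^*$ be an isomorphism. The sizes of the tails force $\psi(v)=v'$ and $\psi(R-w)=R'-w^*$. Hence

$$(G-R,L)\cong(H-R',L').\tag{7}$$

The isomorphic cards $J=G-v$ and $J'=H-v'$ are long. Write their tails as $K,R$ and $K',R'$. By Lemma 1(c), $J-w$ has tails $K,R-w$, and $J'-w^*$ has tails $K',R'-w^*$. So $\psi(K)=K'$, which gives $(J-R,K)\cong(J'-R',K')$.

Since $J\cong J'$, their other halves are isomorphic as well. Corollary 3 gives $(J,R)\cong(J',R')$, that is, $(G-L,R)\cong(H-L',R')$. Together with (7), a second application of Corollary 3 gives $G\cong H$.

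**Case 4: $|R|=1$, or else $m\ge3$ and $|R|=2$.** We may assume that $\deg w\le\deg w'$. If $w^*\ne w'$, then $N(w')\subseteq N[w^*]$ by (3), while $\deg w^*=\deg w\le\deg w'$. So $w^*$ and $w'$ are twins. In either event $G-w\cong H-w'$.

By Lemma 4, both $(G,v,w)$ and $(H,v',w')$ are pinned, so Lemma 5 applies. The rest of the argument is symmetric in the two ends, so suppose that

$$(G-v,w)\cong(H-v',w').$$

Then $G-w-v\cong H-w'-v'$. Lemma 6, applied to the isomorphic graphs $G-w$ and $H-w'$, gives

$$(G-w,v)\cong(H-w',v').$$

By Corollary 3 with $S=\{v\}$ and $T=\{w\}$, we conclude that $G\cong H$.

The four cases are exhaustive, and the theorem is proved. ∎
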